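\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MEK}{\textsc{Min-Element-Knapsack}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Probing to Minimize with Constant Resource Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Min-Element} problem, a policy adaptively probes independent random variables with values in $\{0,\dots,m\}$, subject to a knapsack constraint, and seeks to minimize the expected smallest value it sees. Wang, Gupta and Williams came within a factor $4$ of the optimal adaptive policy while exceeding the budget by a factor $O(\log\log m)$. We give a deterministic polynomial-time policy whose expected value is \emph{at most} the adaptive optimum and which exceeds the budget only by an \emph{absolute constant} factor. Some excess is necessary: without it, the problem is NP-hard to approximate within any polynomial factor.

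We then ask whether both losses can be $1+\eps$. When the distributions are given as tables of $m+1$ probabilities, we achieve this in quasi-polynomial time for arbitrary costs, and in polynomial time for unit costs.
\end{abstract}

\section{Introduction}

We are given independent random variables $X_1,\dots,X_n$ with known distributions on $\{0,\dots,m\}$, costs $c_1,\dots,c_n$, and a budget $B$. Paying $c_e$ reveals $X_e$. A policy probes elements one at a time, in light of the values seen so far, and must stay within the budget on every outcome. In the \MEK{} problem, the goal is to minimize
\[
\E\Big[\min_{e\text{ probed}}X_e\Big].
\]
Think of a buyer who pays for price quotes and accepts the lowest one. The expectation can be dominated by very rare outcomes, and this makes the problem harder to approximate than its maximization counterpart.

Goel, Guha and Munagala~\cite{GGM} studied the non-adaptive version and asked for good adaptive policies. Wang, Gupta and Williams~\cite{WGW} showed that adaptivity can help by an unbounded factor. They gave a policy whose value is at most $4$ times the adaptive optimum and whose cost is $O(\log\log m)\cdot B$. We know of no later improvement. Their policy runs a binary search over $\log m$ thresholds and spends a full budget at each step. We show that the dependence on $m$ can be removed altogether.

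\subsection{Our results}

Let $\opt$ be the value of the best adaptive policy with budget $B$. A policy is an \emph{$(\alpha,\beta)$-approximation} if its expected value is at most $\alpha\cdot\opt$ and it always spends at most $\beta B$. We write $N$ for the input length. Each distribution is a list of values and rational probabilities in binary, so $m$ may be exponential in $N$. The input is \emph{tabulated} if all $m+1$ probabilities are listed, in which case $m\le N$. All our policies are deterministic.

\begin{theorem}\label{thm:main}
\MEK{} admits a $(1,100)$-approximation that runs in time $\poly(N)$.
\end{theorem}

In~\cite{WGW} the second parameter counts feasible sets instead of cost. A set of cost $100B$ splits into at most $200$ feasible sets, so in that convention Theorem~\ref{thm:main} improves $(4,O(\log\log m))$ to $(1,200)$. We have not optimized the constant.

The natural next goal is an approximation scheme in both parameters. Our next two results give one.

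\begin{theorem}\label{thm:qptas}
For every $\eps>0$, \MEK{} admits a $(1+\eps,1+\eps)$-approximation that runs in time $\exp(\poly(\log m,\log N,1/\eps))$. If the variables take only $L$ distinct values in total, it admits a $(1,1+\eps)$-approximation that runs in time $\exp(\poly(L,\log N,1/\eps))$.
\end{theorem}

\begin{theorem}\label{thm:unit}
For unit costs and every $\eps>0$, there is a $(1+\eps,1+\eps)$-approximation that runs in time $N^{O_\eps(1)}\cdot\exp(\poly(\log\log m,1/\eps))$.
\end{theorem}

For tabulated inputs and fixed $\eps$, Theorem~\ref{thm:qptas} takes quasi-polynomial time and Theorem~\ref{thm:unit} takes polynomial time. Finally, the second parameter of Theorem~\ref{thm:main} cannot be lowered to $1$.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, for no fixed $\delta>0$ does \MEK{} admit a polynomial-time $(2^{N^{1-\delta}},1)$-approximation.
\end{theorem}

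The instances in Theorem~\ref{thm:hard} have unequal costs and exponentially large $m$. We do not know whether a $(1+\eps,1+\eps)$-approximation for arbitrary costs can be found in polynomial time.

\subsection{Techniques}

\subsubsection{Descents}
As in~\cite{WGW}, the \emph{reward} of an element at threshold $t$ is $-\log\Pr(X_e>t)$. We search over reward-to-cost ratios instead of thresholds, using single probes that we call tests. A test either disposes of a ratio for good, or produces an unlikely outcome. The low probability of these outcomes pays for ignoring elements that the optimal policy would have probed.

\subsubsection{A constant budget}
Only $K=O(\log N)$ ratios matter. A three-round descent lets us discard all elements of cost at most $B/K^{1/3}$, after which fewer than $K^{1/3}$ probes are affordable. A final greedy step lets us round the values to $K+2$ classes. The optimal decision tree of the remaining instance is small enough to be found exactly by color-coding. This gives ratio $8$. A further constant budget brings the ratio down to $1$.

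\subsubsection{Approximation schemes}
For unit costs, a slower descent leads to an instance on which an additive approximation suffices. For arbitrary costs, we probe cheap elements in batches. The difficulty is that a batch must also leave the right elements behind for every possible future. By the minimax theorem, this requirement is captured by a recursively defined family of linear inequalities, and we show that the family has a small net.

\subsection{Related Work}

For the non-adaptive problem, Eppstein and Lueker~\cite{EL} proved that no constant-factor approximation exists unless $\mathrm{P}=\mathrm{NP}$. Goel et al.~\cite{GGM} obtained ratio $1+\eps$ against the non-adaptive optimum with an $O(\log\log m)$ budget factor. Like~\cite{EL}, our reduction encodes constraints in geometrically spaced values, but it must also defeat adaptive policies. The paper~\cite{WGW} further treats sums of the $k$ smallest values and matroid variants, which we do not address. Al-Thani and Nagarajan~\cite{AN} study the different goal of finding a near-minimum value at the least expected cost.

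The adaptive maximization problem, \textsc{ProbeMax}, has approximation schemes due to Fu, Li and Xu~\cite{FLX} and Segev and Singla~\cite{SS}. We use the former as a black box in Theorem~\ref{thm:unit}. The batches in Theorem~\ref{thm:qptas} are a form of the block-adaptive policies of~\cite{BGK,FLX}. Those works may discard events of small probability, which is not possible here.

\section{General Framework with Descents}\label{sec:frame}

This section fixes notation and proves three lemmas used in Theorems~\ref{thm:main} and~\ref{thm:unit}.

Let $U=[n]$, and discard all elements with $c_e>B$. Write $c(S)=\sum_{e\in S}c_e$ and $X(S)=\min_{e\in S}X_e$, with $X(\emptyset)=m$. Logarithms are to base $2$. Let $V(A,y,b)$ be the least value of $\E[\min(y,X(Q))]$ over policies that probe a set $Q\subseteq A$ of cost at most $b$. By backward induction, this optimum is attained by a deterministic policy that looks only at the available elements, the current minimum and the remaining budget. Randomization does not help.

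Fix an optimal policy $\pi^*$, and let $P$ be the random set it probes. Its \emph{leaf} consists of $P$ and the values of the elements of $P$. Given the leaf, the variables outside $P$ are independent and have their original laws.

\paragraph{Rewards.}
Let $r_e(t)=-\log\Pr(X_e>t)\in[0,\infty]$, which is non-decreasing in $t$. Let $r_t(S)=\sum_{e\in S}r_e(t)$ and $\rho(t)=\max_{c(S)\le B}r_t(S)$. For $0\le t<m$,
\begin{equation}\label{eq:threshold}
\Pr(X(P)>t)\ge 2^{-\rho(t)}.
\end{equation}
This is~\cite[Lemma 3.1]{WGW}. It holds because, when $\rho(t)<\infty$, the quantity $2^{r_t(S)}\one[X(S)>t]$ is a mean-one martingale as $S$ grows to $P$. For $\mu>0$, let $\tau_e(\mu)\le m$ be the least $t\ge0$ with $r_e(t)\ge\mu c_e$.

\paragraph{Normalized costs.}
For an integer $1/\eps$, to \emph{$\eps$-normalize} is to replace $B$ by $1$ and $c_e$ by
\[
\frac{\lfloor nc_e/(\eps B)\rfloor+1}{n(1+1/\eps)}.
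\]
Feasible sets remain feasible, so $\opt$ does not increase. A set of new cost $\beta$ has original cost at most $(1+\eps)\beta B$. With normalized or unit costs, each comparison of logarithms below reduces to a comparison of rational numbers raised to polynomially bounded powers, so it can be made exactly.

\paragraph{Tests and descents.}
Fix a set of \emph{eligible} elements and ratios $\mu_j=\mu_0a^j$, where $a>1$. Let $y$ be the current minimum. Level $j\ge0$ is \emph{open} if some unprobed eligible element has $\tau_e(\mu_j)<y$. Otherwise it is \emph{closed}, which means that
\[
r_e(y-1)<\mu_jc_e\quad\text{for every unprobed eligible }e.
\]
A closed level stays closed, and all levels above it are closed too.

A \emph{test} at an open level $j$ probes an unprobed eligible element with the smallest $\tau_e(\mu_j)$. It is a \emph{hit} if $X_e\le\tau_e(\mu_j)$, and a \emph{miss} otherwise. A miss has probability at most $2^{-\mu_jc_e}$. A hit closes level $j$, so \emph{each level has at most one hit}. A \emph{descent} is any adaptive sequence of tests.

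\begin{lemma}[Simulation]\label{lem:sim}
Fix the outcome of a first phase that probed $S$ and saw $y=X(S)$. Let $A\subseteq U\setminus S$ and $b\ge0$. Go through $P\setminus S$ in the order of $\pi^*$. \emph{Buy} an element if it lies in $A$ and the total cost of the bought elements stays at most $b$, and \emph{skip} it otherwise. Let $P^\circ$ be the set of skipped elements. If $r_e(y-1)\le\mu c_e$ for every element that can be skipped, then
\[
V(A,y,b)\le\E\big[X(P)\,2^{\mu c(P^\circ)}\;\big|\;\text{first phase}\big].
\]
\end{lemma}

\begin{lemma}[Misses are unlikely]\label{lem:miss}
In a descent, let $Z_j$ be the total cost of the misses at levels $\ge j$ whose elements lie outside $P$. Then
\[
\E\big[2^{\mu_{j-1}Z_j}\;\big|\;\text{leaf of }\pi^*\big]\le C_a:=\prod_{i\ge1}(1-a^{-i})^{-1}<\infty .
\]
In particular, the bound is at most $4$ when $a=2$.
\end{lemma}

\begin{lemma}[Few probes and few values]\label{lem:color}
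Suppose that the variables take $L\ge2$ distinct values, that every feasible set has at most $k$ elements, and that only $\poly(N)$ values of the remaining budget can occur. Then, for any initial minimum, an optimal adaptive policy can be computed in time $(L^k\log 2n)^{O(k)}\poly(N)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:sim} (Simulation)}

Consider the randomized policy that runs $\pi^*$ from its root as follows. For an element of $S$, it supplies the known value. For a bought element, it makes a real probe. For a skipped element $e$, it supplies a fresh sample of $X_e$ conditioned on $X_e\ge y$.

This policy is feasible for $V(A,y,b)$. Every value it supplies without probing is at least $y$, so its objective is at most the value of the leaf it reaches. It reaches only leaves whose skipped values are all at least $y$. The probability of reaching such a leaf is the true conditional probability of that leaf multiplied by
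\[
\prod_{e\in P^\circ}\Pr(X_e\ge y)^{-1}\le2^{\mu c(P^\circ)}.
\]
Summing over the leaves proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:miss} (Misses are unlikely)}

Condition on the leaf, and start a process at $1$. When an element $e\notin P$ is tested at a level $i\ge j$, put $\theta=a^{j-1-i}<1$ and $u=2^{-\mu_ic_e}$. Multiply the process by $u^{-\theta}=2^{\mu_{j-1}c_e}$ on a miss, and by $1-\theta$ on a hit. A miss has probability at most $u$, so the expected multiplier is at most
\[
u^{1-\theta}+(1-u)(1-\theta)\le\theta+(1-\theta)u+(1-u)(1-\theta)=1,
\]
by the weighted AM--GM inequality. Thus the process is a supermartingale. Each level has at most one hit, so the final value is at least $2^{\mu_{j-1}Z_j}/C_a$. Finally, $1/C_2\ge\frac12(1-\frac14-\frac18-\cdots)=\frac14$. \qed

\subsection{Proof of Lemma~\ref{lem:color} (Few probes and few values)}

We apply color-coding~\cite{AYZ}, with the hash functions of~\cite{FKS}, to the whole decision tree. An optimal tree contains at most $M=L^k$ distinct elements. The product of the pairwise differences of their indices is at most $n^{M^2}$. Hence one of the first $\lfloor M^2\log n\rfloor+1$ primes does not divide it. For this prime $p\le(M\log 2n)^{O(1)}$, the elements of the tree have distinct \emph{colors} $e\bmod p$.

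For each candidate prime, compute the best policy that never probes two elements of the same color. Such a policy cannot repeat an element. So it suffices to run a dynamic program whose state is the set of at most $k$ used colors, the current minimum and the remaining budget. The best of these policies is optimal. \qed

\section{The \MEK{} Problem}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We $\frac1{100}$-normalize the costs and give a policy of value at most $\opt$ and normalized cost at most $98$. This suffices because $1.01\cdot98<100$. We may assume $c(U)>98$, since otherwise we probe everything.

Let $\kappa\ge2$ be the least integer with $2^{\kappa^3}>101N^2$, and put $K=\kappa^3=O(\log N)$. A finite reward is at most $N$, and $c_e\ge1/(101N)$. Therefore
\begin{equation}\label{eq:top}
r_e(t)\ge2^Kc_e\quad\text{implies}\quad r_e(t)=\infty.
\end{equation}
Call $e$ \emph{small} if $c_e\le1/\kappa$, and let $U_{\mathrm{lg}}$ be the set of the other elements.

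For $\mu>0$ and $0<\gamma\le98$, sort $U$ by increasing $\tau_e(\mu)$. The \emph{$(\mu,\gamma)$-prefix} is the shortest prefix $F$ of cost at least $\gamma$. Its \emph{threshold} $T$ is the value of $\tau_e(\mu)$ at its last element. The threshold is non-decreasing in $\mu$, and
\begin{equation}\label{eq:prefix}
c(F)\le\gamma+1,\qquad r_e(T)\ge\mu c_e\ \ (e\in F),\qquad r_e(t)<\mu c_e\ \ (e\notin F,\ t<T).
\end{equation}
The theorem follows from three lemmas. All objects in them are computable in polynomial time.

\begin{lemma}[Removing small elements]\label{lem:small}
There is a descent on the small elements, of cost at most $27$, whose minimum $y_1$ satisfies $\E[V(U_{\mathrm{lg}},y_1,1)]\le6\,\opt$.
\end{lemma}

\begin{lemma}[Rounding the values]\label{lem:round}
There are a non-decreasing map $\varphi$ with at most $K+2$ values and $0\le\varphi(y)\le y$, and sets $G(y)$ of cost at most $8$, with the following property. For every random variable $Y\in\{0,\dots,m\}$, which may depend on the $X_e$,
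\[
\E\big[\min(Y,X(G(Y)))\big]\le\E[\varphi(Y)]+2\,\opt.
\]
\end{lemma}

\begin{lemma}[Rare improvements]\label{lem:rare}
Suppose that $c(A)\ge3$ and that $\Pr(X_e<y)\le c_e/10$ for all $e\in A$. Then there is a set $G\subseteq A$ of cost at most $4$ with $\E[\min(y,X(G))]\le V(A,y,1)$.
\end{lemma}

\subsection{A constant-factor policy}\label{sec:eight}

The policy has three steps.
\begin{enumerate}
\item Run the descent of Lemma~\ref{lem:small}, obtaining the minimum $y_1$.
\item On $U_{\mathrm{lg}}$, with budget $1$, run an optimal policy for the rounded variables $\varphi(X_e)$ and the initial minimum $\varphi(y_1)$. Let $y_2$ be the true minimum afterwards.
\item Probe $G(y_2)$.
\end{enumerate}
The cost is at most $27+1+8=36$. Since $\varphi$ commutes with minima and $\varphi(y)\le y$, we have $\E[\varphi(y_2)]\le\E[V(U_{\mathrm{lg}},y_1,1)]\le6\,\opt$. By Lemma~\ref{lem:round}, the final value is at most $8\,\opt$ in expectation.

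Step 2 uses Lemma~\ref{lem:color} with $k=\kappa$ and $L=K+2$. As $\log 2n\le K$, it takes time $2^{O(\kappa^2\log\kappa)}\poly(N)\le2^{O(K)}\poly(N)=\poly(N)$.

\subsection{Matching the optimum}

Let $F$ be the $(\frac17,57)$-prefix and $T$ its threshold. Split each variable as $X_e=X_e^++X_e^-$, where $X_e^+=\max(X_e-T,0)$ and $X_e^-=\min(X_e,T)$. Then $X(S)=X^+(S)+X^-(S)$ for every set $S$. We bound the two parts separately.

\paragraph{The part above $T$.}
Run the policy of \S\ref{sec:eight} on the variables $X_e^+$, and let $Q$ be the set it probes. Then $\E[X^+(Q)]\le8\,\E[X^+(P)]$. Now probe the rest of $F$. We have $c(F\setminus Q)\ge57-36=21$. By~\eqref{eq:prefix}, given the history, all of $F\setminus Q$ exceeds $T$ with probability at most $2^{-21/7}=\frac18$. Hence
\[
\E[X^+(Q\cup F)]\le\E[X^+(P)].
\]

\paragraph{The part below $T$.}
Let $y=\min(T,X(F))$ and $A=U\setminus F$. By~\eqref{eq:prefix}, every $e\in A$ satisfies $\Pr(X_e<y)\le1-2^{-c_e/7}\le c_e/10$. Probe those elements of the set $G$ of Lemma~\ref{lem:rare} that are still unprobed. The set $G$ depends only on the values in $F$. Given those values, $\pi^*$ acts as a feasible policy on $A$, and $X^-(P)\ge\min(y,X(P\setminus F))$. Therefore
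\[
\E[X^-(F\cup G)]\le\E[V(A,y,1)]\le\E[X^-(P)].
\]

Adding the two bounds gives $\E[X(Q\cup F\cup G)]\le\opt$. The cost is at most $36+58+4=98$. This proves Theorem~\ref{thm:main}, given the three lemmas.

\subsection{Proof of Lemma~\ref{lem:small} (Removing small elements)}

Use the levels $0,\dots,K$ with $\mu_j=2^j$, and let the small elements be eligible. At any time, let $\lambda$ be the largest $j\ge0$ such that the misses at levels $\ge j$ have total cost at least $7$. Put $\lambda=-1$ if there is no such $j$. By~\eqref{eq:top} there are no misses at level $K$, so $\lambda<K$. The descent has three rounds:
\begin{quote}
For $s=\kappa^2,\kappa,1$ in turn: while some multiple of $s$ in $(\lambda,K]$ is open, make a test at the highest such level.
\end{quote}

\paragraph{Cost.}
Within a round, the tested level never increases. So once the misses of the round cost $7$, the value $\lambda$ is at least the current level and the round ends. The misses of a round thus cost at most $7+1/\kappa$.

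At the end of a round, the first multiple of $s$ above $\lambda$ is closed, and hence so are all levels $\ge\lambda+s$. The next round therefore tests at most $\kappa$ distinct levels. The first round tests at most $\kappa+1$. So the hits of a round cost at most $1+1/\kappa$, and each round costs at most $9$.

\paragraph{Value.}
After the last round, level $\lambda+1$ is closed. Apply Lemma~\ref{lem:sim} with $A=U_{\mathrm{lg}}$ and $b=1$. Only small elements are skipped, and $c(P^\circ)\le1$, so
\[
\E[V(U_{\mathrm{lg}},y_1,1)]\le\E\big[X(P)\,2^{2^{\lambda+1}}\big].
\]
If $\lambda=j\ge0$, then $Z_j\ge7-c(P)\ge6$, and so $\mu_{j-1}Z_j\ge2^{j+1}+2^j$. Hence, on every outcome,
\[
2^{2^{\lambda+1}}\le2+\sum_{j=0}^{K-1}2^{-2^j}\,2^{\mu_{j-1}Z_j}.
\]
By Lemma~\ref{lem:miss}, the expectation of the right side given the leaf is at most $2+4\sum_{j\ge0}2^{-2^j}\le6$. The leaf determines $X(P)$, so the lemma follows. \qed

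\subsection{Proof of Lemma~\ref{lem:round} (Rounding the values)}

For $0\le j\le K$, let $G_j$ be the $(2^j,3)$-prefix and $T_j$ its threshold. Put $T_{-1}=0$, $T_{K+1}=m$ and $G_{-1}=G_{K+1}=\emptyset$. For $T_j<y\le T_{j+1}$, define $\varphi(y)=T_j$ and $G(y)=G_j\cup G_{j+1}$. Let $\varphi(0)=0$ and $G(0)=\emptyset$.

We claim that for $T_j\le t<T_{j+1}$, the set $G=G_j\cup G_{j+1}$ satisfies
\begin{equation}\label{eq:class}
\Pr(X(G)>t)\le2\Pr(X(P)>t).
\end{equation}
For $j=K$ the left side is zero, by~\eqref{eq:top}. For $j<K$, let $S$ be any feasible set. By~\eqref{eq:prefix}, $r_t(S\setminus G)\le2^{j+1}$. If $j\ge0$, we also have $r_t(G\setminus S)\ge2^j(3-1)=2^{j+1}$, and so $r_t(G)\ge r_t(S)$. If $j=-1$, we get $r_t(G)\ge r_t(S)-1$. In both cases~\eqref{eq:threshold} gives~\eqref{eq:class}.

Now suppose that $\min(Y,X(G(Y)))>t$, where $T_j\le t<T_{j+1}$. Then either $Y>T_{j+1}$, or else $G(Y)=G_j\cup G_{j+1}$ and $X(G_j\cup G_{j+1})>t$. Summing over $0\le t<m$,
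\[
\E\big[\min(Y,X(G(Y)))\big]\le\sum_{j=-1}^{K}(T_{j+1}-T_j)\Pr(Y>T_{j+1})+2\,\opt.
\]
The sum on the right equals $\E[\varphi(Y)]$. \qed

\subsection{Proof of Lemma~\ref{lem:rare} (Rare improvements)}

Let $W_e=\max(y-X_e,0)$ and $w_e=\E[W_e]$. Write $W(S)=\max_{e\in S}W_e$, with $W(\emptyset)=0$. Sort $A$ by decreasing $w_e/c_e$. Let $G$ be the shortest prefix of cost at least $3$, and let $\theta$ be the ratio of its last element.

Take an optimal policy for $V(A,y,1)$ that looks only at the values $W_e$. Let $P'$ be the set it probes, and let $P_0$ be the set it probes when all $W_e$ vanish. On every outcome,
\[
W(G)-W(P')\ge\sum_{e\in G\setminus P_0}W_e\,\one\big[W_f=0\text{ for all }f\in(G\cup P_0)\setminus\{e\}\big]-\sum_{e\in P'\setminus G}W_e .
\]
Indeed, if a term of the first sum is positive, then it is the only one, it equals $W(G)$, and $P'=P_0$ has $W(P')=0$. Otherwise the inequality is immediate.

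Since $c(G\cup P_0)\le5$, each indicator equals $1$ with probability at least $\frac12$, independently of $W_e$. Since $c(G\setminus P_0)\ge2$, the first sum has mean at least $\theta$. The event $e\in P'$ is independent of $W_e$, so the second sum has mean at most $\theta\,\E[c(P')]\le\theta$. Hence $\E[W(G)]\ge\E[W(P')]$, which is the claim. \qed

\section{An Approximation Scheme for Arbitrary Costs}\label{sec:qptas}

In this section we prove Theorem~\ref{thm:qptas}. Rounding positive values up to powers of $1+\eps$ leaves $O(\eps^{-1}\log 2m)$ values and loses a factor $1+\eps$. It therefore suffices to prove the second statement, without assuming that the values are integers. Let them be $v_1<\dots<v_L=m$.

Assume that $1/\eps\ge4$ is an integer, and $\eps$-normalize the costs. Put
\[
\theta=\eps/L,\qquad D=L+1/\theta+1,\qquad\eta=\eps/(14LD^2).
\]
Call a quantity \emph{moderate} if it is at most $\exp(\poly(L,\log N,1/\eps))$. Lemma~\ref{lem:net} below supplies a moderate bound $M$ that depends only on $n$, $L$ and $\eps$. Fix an integer $1/\delta=\Theta(\eta^{-2}\log 2M)$ with $\delta\le\eta^2/(7\ln 2M)$. Let $U_0$ be the set of \emph{tiny} elements, those with $c_e\le\delta$.

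Define the \emph{hazard} $h_e(t)=\ln\big(\Pr(X_e\ge v_t)/\Pr(X_e>v_t)\big)$, which is $\infty$ if the denominator vanishes. Let $h_t(S)=\sum_{e\in S}h_e(t)$. The \emph{$t$-th order} sorts $U_0$ by decreasing $h_e(t)/c_e$. Let $\cN_0$ be the following family of functions on $U_0$: the constants $0$ and $-1$, and the indicators of all prefixes of the $L$ orders. For a function $f$ on $U_0$, write $\ip fS=\sum_{e\in S}c_ef(e)$, and similarly $\ip fx=\sum_ec_ef(e)x_e$ for a vector $x$.

\begin{lemma}[Few batches]\label{lem:batch}
Some policy of value at most $\opt$ and cost at most $1+2\eps$ probes its tiny elements in at most $D$ batches, and uses its observations only through the current minimum.
\end{lemma}

\begin{lemma}[Nets]\label{lem:net}
In moderate time one can compute families $\cN_1,\dots,\cN_D$ of functions $U_0\to[-1,1]$, each containing $\cN_0$ and of size at most a moderate bound $M$, with the following property. For every $g$ in the convex hull of $\cN_{d-1}$, the function $\min(g,0)$ is within $2\eta$ of a member of $\cN_d$ in the supremum norm.
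\end{lemma}

Say that $S'$ \emph{$(d,\xi)$-dominates} $S$ if $\ip f{S'}\ge\ip fS-\xi$ for all $f\in\cN_d$. Taking $f=-1$ shows that then $c(S')\le c(S)+\xi$.

\begin{lemma}[Extension]\label{lem:extend}
Given $S'\subseteq U_0$ and $1\le d\le D$, one can compute in moderate time a list of supersets of $S'$ with the following property. Suppose that $S\subseteq R\subseteq U_0$, that $c(R)\le2$, and that $S'$ $(d,\xi)$-dominates $S$ with $0\le\xi\le1-13\eta$. Then some set on the list $(d-1,\xi+13\eta)$-dominates $R$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:qptas}}

\paragraph{Making domination exact.}
Let $\xi^*=13D\eta$. For $R'\subseteq U_0$, let $C_t(R')$ be the shortest prefix of $U_0\setminus R'$ in the $t$-th order that has cost at least $\xi^*$. If there is none, let it be all of $U_0\setminus R'$. Its cost is at most $\xi^*+\delta\le14D\eta$. We claim that
\begin{equation}\label{eq:hazard}
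\text{if $R'$ $(d,\xi^*)$-dominates $R$, then }\ h_t(R'\cup C_t(R'))\ge h_t(R)\ \text{ for all }t.
\end{equation}
Let $Q$ be a prefix of the $t$-th order. Either $Q\subseteq R'\cup C_t(R')$, or $Q$ contains $C_t(R')$ and this set has cost at least $\xi^*$. In both cases $c((R'\cup C_t(R'))\cap Q)\ge c(R\cap Q)$. Apply this to $Q=\{e\in U_0:h_e(t)/c_e>z\}$ and integrate over $z\ge0$ to obtain~\eqref{eq:hazard}.

\paragraph{The algorithm.}
We maintain a \emph{core} $S'$, initially empty, and a counter $d$, initially $D$. There are two kinds of moves:
\begin{enumerate}
\item Probe an element that is not tiny.
\item If $d\ge1$, choose a set $R'$ from the list of Lemma~\ref{lem:extend} for $(S',d)$. Probe all unprobed elements of $R'\cup\bigcup_tC_t(R')$, make $R'$ the core, and decrease $d$ by one.
\end{enumerate}
Moves that would take the total cost above $1+4\eps$ are forbidden, and we may stop at any time. A run has at most $D+2/\delta$ moves, each chosen from a moderate list. So backward induction over the sequence of moves and the current minimum finds the best such policy in moderate time. It remains to show that its value is at most $\opt$.

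\paragraph{Shadowing the batch policy.}
Run the policy of Lemma~\ref{lem:batch}, and let a \emph{shadow} follow it using our moves. The shadow probes the same non-tiny elements. When the $i$-th batch enlarges the set of probed tiny elements to $R_i$, the shadow chooses a core that $(D-i,13i\eta)$-dominates $R_i$. Such a core is on the list, by Lemma~\ref{lem:extend} and induction. The shadow spends at most
\[
(1+2\eps)+\xi^*+DL\cdot14D\eta\le1+4\eps.
\]
By~\eqref{eq:hazard}, the set $R''_i$ of all tiny elements it has probed satisfies $h_t(R''_i)\ge h_t(R_i)$ for every $t$.

We couple the two runs. They share the values of the non-tiny elements. For the tiny ones, take independent rate-one exponential variables $E_1,\dots,E_L$. Let $Y(R)$ be the least $v_t$ with $h_t(R)\ge E_t$, or $m$ if there is none. Suppose that $R$ was chosen adaptively and that $\min(E_t,h_t(R))$ has been revealed for every $t$. By memorylessness, for any further batch $R_+$ disjoint from $R$, the conditional law of $Y(R\cup R_+)$ is that of $\min(Y(R),X(R_+))$ with fresh variables $X_e$. Thus $Y$ may replace $X$ on the tiny elements in either run.

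Under this coupling $Y(R''_i)\le Y(R_i)$. So the final minimum of the shadow is at most that of the batch policy, and has mean at most $\opt$. Moreover, everything the batch policy has seen is determined by the shared values and the quantities $\min(E_t,h_t(R''_i))$. Hence, given the past of both runs, each move changes the shadow's minimum according to the correct law. The shadow is therefore a randomized strategy in the decision process that the algorithm solves, and the algorithm does at least as well.

The original cost is at most $(1+\eps)(1+4\eps)B$. Rescaling $\eps$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:batch} (Few batches)}

Consider a state $(A,y,b)$, starting from $(U,m,1)$. As long as the minimum stays at $y$, an optimal policy $\pi$ for $V(A,y,b)$ probes a fixed sequence. Take the shortest prefix of this sequence whose tiny elements cost at least $\theta$, or the whole sequence if there is none. These tiny elements cost at most $2\theta$.

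One \emph{step} probes them as a batch. If the minimum does not drop, it then probes the other elements of the prefix in order, stopping at the first drop. We deduct from $b$ the cost of the non-tiny elements probed. We deduct the cost of the batch only if the step ends without a drop. If the whole sequence is used without a drop, we stop, as $\pi$ does. Otherwise we repeat from the new state.

Every element whose cost was deducted is also probed by $\pi$ on the same outcome. So a policy that remembers the values seen can finish simulating $\pi$ within the new budget. It follows that the optimal continuation value does not increase in expectation during a step. Hence the final value is at most $\opt$.

At most $L$ steps end in a drop, so the cost not deducted is at most $2\theta L=2\eps$. Every other step, except possibly the last, deducts at least $\theta$. So there are at most $D$ steps. \qed

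\subsection{Proof of Lemma~\ref{lem:net} (Nets)}

Let $q=\lceil2\eta^{-2}\ln4n\rceil$. Given $\cN_{d-1}$, list the functions $\min(\bar g,0)$, where $\bar g$ is an average of $q$ members of $\cN_{d-1}$, with repetition allowed. Start from $\cN_0$, and add a listed function whenever it is more than $\eta$ away from all functions chosen so far. The result is $\cN_d$. By Hoeffding's inequality, every $g$ in the convex hull of $\cN_{d-1}$ is within $\eta$ of some $\bar g$ (Maurey's sampling argument). This gives the approximation property.

To bound the size, we use the layer-by-layer Rademacher estimate familiar from neural networks. Fix $e_1,\dots,e_s\in U_0$. With independent uniform signs $\sigma_i$, let $\mathcal R(\cN)=\E\max_{f\in\cN}\sum_i\sigma_if(e_i)$. We use three standard facts~\cite[Chapter 26]{SB}:
\begin{itemize}
\item $\mathcal R(\cN_0)\le\sqrt{2s\ln|\cN_0|}$, by Massart's lemma;
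\item taking convex combinations does not increase $\mathcal R$;
\item composing with a $1$-Lipschitz map does not increase $\mathcal R$.
\end{itemize}
Both $\cN_0$ and the list contain the zero function, so the maximum over their union is at most the sum of the two maxima. Thus $\mathcal R(\cN_d)\le\mathcal R(\cN_0)+\mathcal R(\cN_{d-1})$, and
\[
\mathcal R(\cN_d)\le(D+1)\sqrt{2s\ln(nL+2)}.
\]

A family \emph{$\gamma$-shatters} $e_1,\dots,e_s$ if there are numbers $z_i$ such that, for every choice of signs, some member $f$ has $\sigma_i(f(e_i)-z_i)\ge\gamma$ for all $i$. This forces $\mathcal R\ge\gamma s$. So $\cN_d$ does not $\gamma$-shatter more than $2(D+1)^2\gamma^{-2}\ln(nL+2)$ points.

We now apply the covering bound of Alon, Ben-David, Cesa-Bianchi and Haussler~\cite{ABCH}. It implies that, for an absolute constant $c_0>0$, the following holds. If functions from at most $n$ points to $[-1,1]$ are pairwise more than $\eta$ apart in the supremum norm, and they $c_0\eta$-shatter no set of more than $s\ge1$ points, then there are at most $\exp(O(s\log^2(2n/\eta)))$ of them. Hence $|\cN_d|\le M$ for a moderate $M$. Each list has at most $M^q$ entries, so the running time is moderate too. \qed

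\subsection{Proof of Lemma~\ref{lem:extend} (Extension)}

Let $\mathcal X$ be the set of vectors in $[0,1]^{U_0}$ that equal $1$ on $S'$. We have $c(S)\le2$ and $c(S')\le3$. For every $g$ in the convex hull of $\cN_{d-1}$, Lemma~\ref{lem:net} and domination give
\begin{align*}
\max_{x\in\mathcal X}\ip gx&=\ip{\max(g,0)}{U_0}+\ip{\min(g,0)}{S'}\\
&\ge\ip{\max(g,0)}{U_0}+\ip{\min(g,0)}{S}-\xi-10\eta\ \ge\ \ip gR-\xi-10\eta.
\end{align*}
The last step uses $S\subseteq R$. By the minimax theorem, a single $x\in\mathcal X$ satisfies $\ip fx\ge\ip fR-\xi-10\eta$ for all $f\in\cN_{d-1}$.

We do not know $R$, but we can guess a sketch of it. Draw $q'=O(\eta^{-2}\log 2M)$ independent samples. Each equals $e\in R$ with probability $c_e/2$, and is otherwise a dummy on which all functions vanish. Let $\psi(f)$ be twice the average of $f$ over the samples. By Hoeffding's inequality, some outcome has $|\psi(f)-\ip fR|\le\eta$ for all $f\in\cN_{d-1}$.

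For each of the at most $(n+1)^{q'}$ possible sketches $\psi$, solve the linear program
\[
\max_{x\in\mathcal X}\ \min_{f\in\cN_{d-1}}\big(\ip fx-\psi(f)\big).
\]
For the correct sketch, the solution satisfies $\ip fx\ge\ip fR-\xi-12\eta$ for all $f\in\cN_{d-1}$. In particular $\sum_ec_ex_e\le3$. We discard solutions that violate this last bound.

Round each remaining solution to a set $R'\supseteq S'$ by including each $e$ independently with probability $x_e$. By Bernstein's inequality, $\ip f{R'}<\ip fx-\eta$ has probability at most $\exp(-\eta^2/(7\delta))\le1/(2M)$. So some $R'$ avoids this event for all $f\in\cN_{d-1}$, and the method of pessimistic estimators~\cite{Rag} finds one. These sets form the list. \qed

\section{An Approximation Scheme for Unit Costs}\label{sec:unit}

In this section we prove Theorem~\ref{thm:unit}. Let $c_e=1$, let the budget be an integer $k$, and let $1/\eps$ be an integer. We use at most $k'=\lfloor(1+\eps)k\rfloor$ probes, and may assume $n>k'$.

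We rely on the following result of Fu, Li and Xu~\cite[Theorem 1.2]{FLX}. Given independent non-negative discrete variables and a bound on the number of probes, for each fixed $\eps'>0$ one can find in polynomial time a policy whose expected \emph{maximum} is at least $1-\eps'$ times the adaptive optimum.

Put $a=1+\eps/24$. Choose an integer $\Lambda=\Lambda(\eps)\ge2/\eps$ so large that
\begin{equation}\label{eq:Lambda}
C_a\sum_{i\ge0}2^{-\eps\Lambda a^{i-1}/4}\le\eps.
\end{equation}
Let $\mu_j=\Lambda a^j/k$. In this section, $K\ge0$ is the least integer with $\mu_K\cdot\eps k/2\ge\log(m/\eps)$. Thus $K=O(\eps^{-1}\log\log(4m/\eps))$.

If $k<2(K+2)/\eps$, round the positive values up to powers of $1+\eps$ and apply Lemma~\ref{lem:color}. Since $(\log2n)^{O(k)}\le n\,2^{O(k^2)}$, this takes time $\poly(N)\exp(\poly(\log\log m,1/\eps))$. From now on assume $k\ge2(K+2)/\eps$, so that
\begin{equation}\label{eq:slack}
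k'-k\ge\eps k/2+K+1.
\end{equation}

\paragraph{The algorithm.}
All elements are eligible. Repeatedly test the highest open level in $\{0,\dots,K\}$, until none is open or $k'$ probes have been made. At level $K$, break ties in favor of larger $r_e(0)$. Let $S$ be the probed set, $y=X(S)$ and $b=k'-|S|$. If $b>0$, spend the remaining probes on the policy of~\cite{FLX} for the variables $\max(y-X_e,0)$, $e\notin S$, with $\eps'=\eps2^{-2\Lambda}$.

Let $j$ be the highest level that is open when the descent ends, with $j=-1$ if there is none. We bound the contributions of two cases.

\paragraph{Level $K$ is still open.}
Then all $k'$ tests were misses at level $K$. They follow a fixed order, in which $\max(r_e(0),\mu_K)$ is non-increasing. The test of $e$ misses with probability at most $2^{-\max(r_e(0),\mu_K)}$. So this case has probability at most
\[
2^{-\rho(0)-(k'-k)\mu_K}\le(\eps/m)\,2^{-\rho(0)}.
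\]
By~\eqref{eq:threshold}, it contributes at most $\eps\Pr(X(P)>0)\le\eps\,\opt$ to the expected value.

\paragraph{Level $K$ is closed.}
Apply Lemma~\ref{lem:sim} with $A=U\setminus S$ and $\mu=\mu_{j+1}$. All tests were made at levels at least $i=\max(j,0)$, and at most $K+1$ of them were hits. So $|S\setminus P|\le Z_i+K+1$. If $P^\circ\ne\emptyset$, then~\eqref{eq:slack} gives
\[
|P^\circ|=|P\setminus S|-b\le|S\setminus P|-(k'-k)\le Z_i-\eps k/2.
\]
We have $\mu_{j+1}\le a^2\mu_{i-1}$, $a^2\le1+\eps/8$ and $Z_i\le2k$. Hence $\mu_{j+1}|P^\circ|\le\mu_{i-1}(Z_i-\eps k/4)$. Whether or not $P^\circ$ is empty, it follows that
\[
2^{\mu_{j+1}|P^\circ|}\le1+\sum_{i'=0}^{K}2^{-\eps\Lambda a^{i'-1}/4}\,2^{\mu_{i'-1}Z_{i'}}.
\]
Lemma~\ref{lem:miss} and~\eqref{eq:Lambda} now give
\[
\E\big[V(U\setminus S,y,b)\,\one[j<K]\big]\le(1+\eps)\,\opt.
\]

It remains to compare the last phase with $V=V(U\setminus S,y,b)$. If $b=0$, the final value is $y=V$. If $b>0$, then level $0$ is closed, so $r_e(y-1)<\Lambda/k$ for all $e\notin S$. Any policy with $b\le2k$ probes then sees nothing below $y$ with probability at least $2^{-2\Lambda}$. Thus $V\ge2^{-2\Lambda}y$, and the last phase has expected value at most $V+\eps'y\le(1+\eps)V$.

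The total is at most $((1+\eps)^2+\eps)\,\opt$. Rescaling $\eps$ proves Theorem~\ref{thm:unit}. \qed

\appendix
\section{Hardness Without Resource Augmentation}

We prove Theorem~\ref{thm:hard} by a reduction from \textsc{Set Cover}. We are given $k+s$ subsets of $[M]$, with $k\ge1$ and $s\ge2$, and must decide whether some $s$ of them cover $[M]$. Let $D=4M+4$, and let $W\ge2$ be an integer. The budget is $k+2$. The possible values are
\[
0,\qquad v_j=W^{kD+4j+1}\quad(j\in[M]),\qquad m=W^{(k+2)D}.
\]
There are two kinds of elements.
\begin{itemize}
\item Each set $e$ gives an element of cost $1$, with $\Pr(X_e\ge v_j)=W^{-2j-\one[j\in e]}$ and $\Pr(X_e=m)=W^{-D}$.
\item For $2\le b\le k+1$, there is a \emph{fallback} element of cost $b$. It equals $m$ with probability $W^{1-bD}$, and $0$ otherwise.
\end{itemize}

\paragraph{A cover gives a good policy.}
Let $C$ be a cover with $s$ sets. Probe the other $k$ sets, as long as they show $m$. If the $i$-th shows less, probe the fallback of cost $k+2-i$ and stop. This branch ends with a positive value with probability at most $W^{1-(k+1)D}$, and that value is at most $v_M$. So it contributes at most $1$ to the expectation.

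With probability $W^{-kD}$ all $k$ sets show $m$. We then probe some $e\in C$, followed by some $f\in C\setminus\{e\}$. If $X_e=v_j$, we choose $f$ so that $j\in e\cup f$. The final value $m$ contributes exactly $1$. The final value $v_j$ requires either $X_e=v_j\le X_f$ or $X_e>v_j=X_f$. Each of these has conditional probability at most $W^{-4j-1}$, so $v_j$ contributes at most $2$. Hence $\opt\le k+1+2M$.

\paragraph{A good policy gives a cover.}
Take a feasible policy of value less than $W/2$, and follow the path on which every probe shows $m$. This path must consist of exactly $k+2$ sets. Otherwise it has probability at least $W^{1-(k+2)D}$ and contributes at least $W$.

We claim that the $s$ sets not among its first $k$ probes form a cover. Suppose that they all miss some $j$. Then probe number $k+1$ shows $v_j$ with probability at least $W^{-2j}/2$. The remaining budget buys at most one more set, whose value is at least $v_j$ with probability $W^{-2j}$. These outcomes contribute at least $W^{-kD-4j}v_j/2=W/2$, a contradiction.

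\medskip
So any feasible policy with ratio below $W/(2(k+1+2M))$ reveals a cover along its all-$m$ path, whenever a cover exists. The input length is $N\le\poly(k+s+M)\cdot\log W$. Taking $\log W$ to be a sufficiently large power of $k+s+M$ makes this ratio exceed $2^{N^{1-\delta}}$. \qed

\begin{thebibliography}{99}
\bibitem{AN} H. Al-Thani and V. Nagarajan. Identifying approximate minimizers under stochastic uncertainty. In \emph{ICALP}, 2025. arXiv:2504.17019.
\bibitem{ABCH} N. Alon, S. Ben-David, N. Cesa-Bianchi, and D. Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J. ACM}, 44(4), 1997.
\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.
\bibitem{BGK} A. Bhalgat, A. Goel, and S. Khanna. Improved approximation results for stochastic knapsack problems. In \emph{SODA}, 2011.
\bibitem{EL} D. Eppstein and G. S. Lueker. The minimum expectation selection problem. arXiv:cs/0110011, 2001.
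\bibitem{FKS} M. L. Fredman, J. Koml\'os, and E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.
\bibitem{FLX} H. Fu, J. Li, and P. Xu. A PTAS for a class of stochastic dynamic programs. In \emph{ICALP}, 2018. arXiv:1805.07742.
\bibitem{GGM} A. Goel, S. Guha, and K. Munagala. How to probe for an extreme value. \emph{ACM Trans. Algorithms}, 7(1), 2010.
\bibitem{Rag} P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 37(2), 1988.
\bibitem{SS} D. Segev and S. Singla. Efficient approximation schemes for stochastic probing and selection-stopping problems. arXiv:2007.13121.
\bibitem{SB} S. Shalev-Shwartz and S. Ben-David. \emph{Understanding Machine Learning}. Cambridge University Press, 2014.
\bibitem{WGW} W. Wang, A. Gupta, and J. Williams. Probing to minimize. In \emph{ITCS}, 2022. arXiv:2111.01955.
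\end{thebibliography}

\end{document}
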